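\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{White dwarfs in quadratic gravity. Stability at any mass and a
threshold for the removal of the relativistic mass maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cold white dwarfs are studied in the theory with Lagrangian
$R+aR^{2}+bR_{\mu\nu}R^{\mu\nu}$. Exact static solutions of the fourth order
field equations are constructed, and their mass is obtained near the
Chandrasekhar limit. At leading order the couplings enter only through $a+b$.
For a small ratio of electron to nuclear mass, the maximum of the mass caused
by general relativity disappears if $-(a+b)$ exceeds an explicit threshold,
about $(6\ \mathrm{km})^{2}$, and persists below it. The Newtonian limit is
treated with no expansion in $a$ or $b$. There, stars of least energy exist for
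every mass if and only if $b<0$. For $a\le -b\le 8a/3$, and also in
Einstein-Weyl gravity, every equilibrium is spherical, stable and determined by
its mass. The condition $a\le -b$ cannot be weakened.
\end{abstract}

\section{Introduction}

Quantum fields in a curved spacetime induce terms quadratic in the curvature in
the gravitational action. In four dimensions the local terms reduce to
\begin{equation}
S=\frac{1}{16\pi G}\int d^{4}x\sqrt{-g}\left(R+aR^{2}
+bR_{\mu\nu}R^{\mu\nu}\right)+S_{mat}. \label{action}
\end{equation}
Stelle \cite{Stelle} showed that the theory contains a scalar and a spin two
field, with ranges $\lambda_{0}$ and $\lambda_{2}$ given by
\[
\lambda_{0}^{2}=6a+2b,\qquad \lambda_{2}^{2}=-b .
\]
We assume that both ranges are real, that is $3a\ge -b\ge 0$.

A massive white dwarf is nearly neutral against contraction, so it is sensitive
to such terms. Santos \cite{Santos} estimated their effect to first order in
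$a$ and $b$, for uniform contractions of a polytrope. He found a correction
proportional to $a$, and concluded that any $a>0$ allows stable equilibrium at
every mass. Polytropes in the linearized theory were treated by Chen and Shao
\cite{Chen} and by Tonosaki, Tachinami and Sendouda \cite{Tonosaki}, who gave
closed solutions for the indices 0 and 1. White dwarfs have been computed
numerically for $2a+b=0$ in the Newtonian limit \cite{Banerjee}, and for $b=0$
\cite{Astashenok}. Bonanno and Silveravalle \cite{Bonanno} integrated the full
equations numerically for neutron stars. These works do not prove existence or
stability of white dwarfs.

Such proofs are available in Newton's theory \cite{Lieb,Rein,Lin}. For other
attractive forces and a pressure $\rho^{\gamma}$, the equilibrium of given mass
is unique if $\gamma\ge 2$, but need not be if $\gamma<2$ \cite{DYY}, which is
the range of degenerate electrons. In that range uniqueness has been proved for
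power law potentials \cite{Calvez} and for Newton's potential smoothed by a
decreasing function \cite{Kim}. The potential of eq.~(\ref{action}) has the
latter form only for $2a\le -b\le 8a/3$.

Our purpose is to decide when the quadratic terms do stabilize a white dwarf.
Sections 2 to 5 deal with the Newtonian limit, for arbitrary masses and
perturbations. Sections 6 and 7 deal with the full nonlinear equations. The
relevant parameter turns out to be $-(a+b)$ rather than $a$, and it must exceed
a positive threshold in order to overcome general relativity. Each result is
stated after its derivation.

\section{The equation of state and the Newtonian limit}

Let $\rho$ be the rest mass density of the nuclei, in the unit $\rho_{0}$ for
which the Fermi momentum of the electrons is $m_{e}c\rho^{1/3}$. Let $\epsilon$
be $m_{e}$ divided by the nuclear mass per electron. Lengths, including
$\lambda_0$ and $\lambda_2$, are measured in the unit
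$L_{0}=(\epsilon c^{2}/4\pi G\rho_{0})^{1/2}$. With two nucleons per electron,
$\rho_{0}\simeq 1.95\times 10^{6}$ g/cm$^{3}$,
$\epsilon\simeq 2.74\times10^{-4}$ and $L_{0}\simeq 3880$ km. If $u$ is the
Fermi energy in units of $m_{e}c^{2}$, the ideal degenerate gas has
\begin{equation}
\rho=F(u)\equiv(u_{+}^{2}-1)_{+}^{3/2},\qquad
p=\int_{-\infty}^{u}F,\qquad N\equiv F'(u)=3u\rho^{1/3}. \label{eos}
\end{equation}
The pressure is $\epsilon p$ and the energy density is
$\rho+\epsilon(\rho u-p)$. The function $F$ is convex and $C^{1}$.

The field equations of the action (\ref{action}) read
$H_{\mu\nu}=2\epsilon T_{\mu\nu}$. The part of $H_{\mu\nu}$ linear in the
curvature is
$G_{\mu\nu}+b\Box G_{\mu\nu}+(2a+b)(g_{\mu\nu}\Box-\nabla_{\mu}\nabla_{\nu})R$.
We put
\begin{equation}
ds^{2}=-e^{-2\epsilon U}dt^{2}+e^{2\epsilon W}d\mathbf{x}^{2},\qquad
U=\tfrac43U_{2}-\tfrac13U_{0},\quad W=\tfrac23U_{2}+\tfrac13U_{0}.
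\label{metric}
\end{equation}
To first order $G_{00}=-2\epsilon\Delta W$ and $R=2\epsilon\Delta(U-2W)$, with
$\Delta$ the flat Laplacian. Hence the equations for $H_{\mu}^{\mu}$ and for
$\frac13H_{\mu}^{\mu}-H_{t}^{t}$, and the hydrostatic equation, take the form
\begin{equation}
-\Delta(1-\lambda_{i}^{2}\Delta)U_{i}=\rho+\epsilon\mathcal{N}_{i}\quad(i=0,2),
\qquad \nabla u=(1+\epsilon u)\nabla U. \label{field}
\end{equation}
The terms $\mathcal{N}_{i}$ are regular at $\epsilon=0$ and are described in
Section 6.

The Newtonian limit is $\epsilon=0$. We write convolutions as products,
$\langle f,g\rangle=\int fg\,d^{3}x$, $C=1/4\pi r$, and $s_{i}$ for the kernel
of $(1-\lambda_{i}^{2}\Delta)^{-1}$, which is a delta function if
$\lambda_{i}=0$. Then $U=V\rho$, with Stelle's potential
\begin{equation}
V=\frac{1}{4\pi r}\left(1+\tfrac13e^{-r/\lambda_{0}}
-\tfrac43e^{-r/\lambda_{2}}\right),\qquad
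s\equiv-\Delta V=\tfrac43s_{2}-\tfrac13s_{0}. \label{V}
\end{equation}
Equivalently
\begin{equation}
V=P^{-1}C-dP^{-1},\quad
P=(1-\lambda_{0}^{2}\Delta)(1-\lambda_{2}^{2}\Delta),\quad
d=\tfrac13(\lambda_{2}^{2}-4\lambda_{0}^{2})=-(8a+3b). \label{P}
\end{equation}
The first moments of $s$ are
\begin{equation}
\int s=1,\qquad\int r^{2}s=8\lambda_{2}^{2}-2\lambda_{0}^{2}=-12(a+b).
\label{moments}
\end{equation}
For a slowly varying density the source of $U$ is therefore
$\rho-2(a+b)\Delta\rho$. The energy estimate of Ref.~\cite{Santos} retains the
vacuum density $2a\Delta\rho$ but not the trace of the vacuum stresses,
$-2(2a+b)\Delta\rho$, which is of the same order. This is why $a$ appears there
in place of $-(a+b)$.

If $b<0$ and $d\le0$, then $s$ is positive near the origin and changes sign at
most once. By eq.~(\ref{moments}), $-4\pi r^{2}V'=\int_{|x|<r}s$ is then
positive, so the force is attractive. In the same way
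\begin{equation}
S(t)\equiv\int_{|x|<t}r^{2}s\ \ge0\quad\text{for all }t,
\qquad\text{if }a\le-b\le8a/3. \label{S}
\end{equation}
If $d>0$ the force is repulsive at short distances. This includes Einstein-Weyl
gravity, where $-b=3a$ and $\lambda_{0}=0$.

We call \emph{equilibrium} a continuous density $\rho\not\equiv0$ of compact
support such that, in all space,
\begin{equation}
\rho=F(u),\qquad u=V\rho+1-\mu \label{equil}
\end{equation}
for some constant $\mu$. No symmetry is assumed. The energy and its second
variation are
\begin{equation}
E=\int A(\rho)-\tfrac12\langle\rho,V\rho\rangle,\qquad
Q(\sigma)=\int\frac{\sigma^{2}}{N}-\langle\sigma,V\sigma\rangle, \label{EQ}
\end{equation}
where $A(0)=0$ and $A'(\rho)=(1+\rho^{2/3})^{1/2}-1$. The perturbation $\sigma$
vanishes outside the star and has $\int\sigma^{2}/N<\infty$.

An equilibrium is \emph{strictly stable} if $Q(\sigma)\ge0$ whenever
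$\int\sigma=0$, with equality only for the translations, that is for
combinations of the $\partial_{k}\rho$. The second term of $Q$ is compact
relative to the first, so $Q$ is then coercive modulo translations. The
linearized Euler equations conserve
$\int\rho|\delta\mathbf{v}|^{2}+Q(\delta\rho)$, so perturbations remain bounded
up to a translation of the star.

\section{Existence of equilibrium for any mass}

Let $b<0$, and let $E_{0}(M)$ be the infimum of $E$ at mass $M$. We use the
concentration-compactness method of Lions \cite{Lions}. The kernel $V$ is
bounded above, upper semicontinuous, and tends to zero at infinity. Also
$A\ge\frac34\rho^{4/3}-\rho$. Hence $E_{0}$ is finite and a minimizing sequence
$\rho_{n}$ is bounded in $L^{4/3}$. Spreading a fixed profile over a size $L$
gives $E=-\mathrm{const}/L+O(L^{-2})$, so $E_{0}<0$. Since $A'/\rho^{2/3}$
decreases, $A(t\rho)\le t^{5/3}A(\rho)$ for $t\ge1$. Thus
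$E(t\rho)\le t^{2}E(\rho)$, and
\begin{equation}
E_{0}(\vartheta M)\ge\vartheta^{2}E_{0}(M),\qquad0\le\vartheta\le1.
\label{sub}
\end{equation}

For large $n$ and any $L$,
\[
|E_{0}|\le\langle\rho_{n},V\rho_{n}\rangle\le
M\,\sup V\,\sup_{y}\int_{|x-y|<L}\rho_{n}+M^{2}\sup_{r>L}V .
\]
So after translations a subsequence converges weakly to a density $\rho$ of
mass $\vartheta M>0$. Choose $L_{n}\to\infty$ so slowly that the masses of
$\rho_{n}$ inside the radii $L_{n}$ and $2L_{n}$ both tend to $\vartheta M$,
and cut $\rho_{n}$ at $L_{n}$. The interaction of the two parts lowers the
energy by at most $o(1)$. Then eq.~(\ref{sub}) gives
$E_{0}\ge[\vartheta^{2}+(1-\vartheta)^{2}]E_{0}$, whence $\vartheta=1$.

As no mass is lost, both terms of $E$ are lower semicontinuous along the
sequence. So $\rho$ is a minimizer and $\int A(\rho_{n})\to\int A(\rho)$. Lower
semicontinuity applied to $(\rho_{n}+\rho)/2$ now shows that the nonnegative
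function $A(\rho_{n})+A(\rho)-2A((\rho_{n}+\rho)/2)$ tends to zero in $L^{1}$.
By strict convexity a subsequence of $\rho_{n}$ converges almost everywhere,
and therefore in $L^{1}$, the masses being equal.

The Euler-Lagrange equation is eq.~(\ref{equil}). From $\rho A'\le\frac53A$ and
$E<0$ we get $\mu M=\langle\rho,V\rho\rangle-\int\rho A'>0$. Since
$V\rho\le M\sup V$, the density is bounded. Then $V\rho$ is continuous and tends
to zero, so $\rho$ is continuous and has compact support.

If instead $b=0$, then $V\ge C$. The energy is at most the Newtonian one, which
is unbounded below when $M$ exceeds the Chandrasekhar mass $M_{Ch}$
\cite{Lieb}. We have obtained the following.

\begin{result}
In the Newtonian limit the energy has a minimizer for every mass if and only if
$b<0$. The minimizers are then equilibria, and every minimizing sequence
approaches the set of minimizers in $L^{1}$.
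\end{result}

The last property is nonlinear stability in the sense of Ref.~\cite{Rein}. Any
motion which conserves the mass, does not increase the total energy, and starts
with total energy close to $E_{0}(M)$ stays close to the minimizers for as long
as it exists.

\section{Spherical symmetry and nonradial stability}

Now take any equilibrium, with $b<0$, and let $k_{J}^{2}=\max N$ be the square
of its largest Jeans wave number. We assume
\begin{equation}
4d\,\lambda_{0}^{2}\lambda_{2}^{2}\,k_{J}^{2}\le
(\lambda_{2}^{2}-\lambda_{0}^{2})^{2}. \label{cond}
\end{equation}
This is no restriction if $-b\le8a/3$ or $-b=3a$. In the remaining interval it
holds whenever $k_{J}\lambda_{2}\le3$, because
$(1-t)^{2}-12t(1-4t)=(1-7t)^{2}$ with $t=\lambda_{0}^{2}/\lambda_{2}^{2}$.

The short range repulsion can be absorbed in the response of the fluid. Write
$V=V_{+}-V_{-}$, and for a function $n$ with $0\le n\le k_{J}^{2}$ define an
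operator $K_{n}$, as follows:
\[
\begin{array}{llll}
V_{+}=V, & V_{-}=0, & K_{n}=V, & \text{if }d\le0,\\[2pt]
V_{+}=P^{-1}C,\ & V_{-}=dP^{-1},\ & K_{n}=(P+dn)^{-1}C,\ & \text{if }d>0.
\end{array}
\]
In both cases $V_{+}$ is a strictly decreasing, positive definite kernel, and
$V_{-}$ is positive semidefinite.

For $d>0$ put $\kappa=dk_{J}^{2}$. Eq.~(\ref{cond}) says that $P+\kappa$, as a
polynomial in $\Delta$, has real roots. So $\Gamma=(P+\kappa)^{-1}$ is a product
of one or two Yukawa kernels, with norm $1/(1+\kappa)$ on bounded functions, and
\begin{equation}
(P+dn)^{-1}=\sum_{m\ge0}\left[\Gamma(\kappa-dn)\right]^{m}\Gamma
\label{series}
\end{equation}
converges, with norm at most 1. For bounded $\sigma$ of compact support we have
three properties.

\begin{enumerate}
\item[(i)] If $\varphi=(tV_{+}-V_{-})\sigma$ and $\sigma=n\varphi$, then
$\varphi=tK_{n}\sigma$.
\item[(ii)] $\|K_{n}\sigma\|_{\infty}\le\mathrm{const}\,
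|\{\sigma\ne0\}|^{2/3}\|\sigma\|_{\infty}$.
\item[(iii)] Let $n$ be even and $\sigma\not\equiv0$ odd under reflection in
the boundary of an open half-space. If $\sigma\ge0$ in the half-space, then
$K_{n}\sigma>0$ there.
\end{enumerate}
Property (i) is immediate for $d\le0$ and follows on applying $P$ for $d>0$.
Property (ii) follows from the same bound for $C$. Property (iii) holds for any
strictly decreasing kernel, and eq.~(\ref{series}) preserves it.

We can now use the method of moving planes in its integral form \cite{CLO}.
Place the centre of mass at the origin. Let $\bar x$ be the image of $x$ in the
plane $x_{1}=l$, and let $\sigma_{l}=\rho(\bar x)-\rho(x)$ and
$\varphi_{l}=V\sigma_{l}$. Then $\sigma_{l}=n\varphi_{l}$, where $n$ is a
difference quotient of $F$, so $\varphi_{l}=K_{n}\sigma_{l}$.

The set of $l>0$ for which $\sigma_{l}\ge0$ in $x_{1}>l$ is closed in
$(0,\infty)$ and contains all large $l$. It is also open. Indeed, at a point of
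the set $\sigma_{l}\not\equiv0$, because the plane misses the centre of mass, so
$\varphi_{l}>0$ in the half-space. For nearby $l$ the negative part
$\sigma^{-}$ of $\sigma_l$ in the half-space lives where $\rho>0$ and
$\varphi_{l}<0$, a set of small volume. Extending $\sigma^-$ oddly, we have
$\sigma^{-}\le k_{J}^{2}K_{n}\sigma^{-}$ in the half-space, and (ii) gives
$\sigma^{-}=0$.

Thus the set contains every $l>0$. The direction being arbitrary, $\rho$ is
spherical and nonincreasing. Applying (i) and (iii) to
$\sigma_{*}=-\partial_{1}\rho$, with $n=N$, we also find $u'<0$ for all $r>0$.

Next let $t$ be the minimum of
\[
\frac{\int\sigma^{2}/N+\langle\sigma,V_{-}\sigma\rangle}
{\langle\sigma,V_{+}\sigma\rangle}
\]
over functions odd in $x_{1}$. It is attained, by compactness. A minimizer is
bounded and satisfies $\sigma=t\mathcal{K}\sigma$, where
$\mathcal{K}=NK_{N}=(N^{-1}+V_{-})^{-1}V_{+}$. This operator is symmetric for
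the product $\langle\cdot,V_{+}\cdot\rangle$, and
$\mathcal{K}\sigma_{*}=\sigma_{*}$.

Let $\tilde\sigma$ be the odd function equal to $|\sigma|$ in $x_{1}>0$. By
(iii), $\tilde\sigma\le t\mathcal{K}\tilde\sigma$ there, strictly inside the
star if $\sigma$ changes sign in that half-space. Multiplying by
$V_{+}\sigma_{*}>0$ and integrating gives $t\ge1$. Hence $Q\ge0$ on odd
functions, and each odd zero mode has one sign in $x_{1}>0$. These modes
therefore form a space of dimension one, spanned by $\sigma_{*}$.

The form $Q$ is rotation invariant, and there are spherical harmonics odd in
$x_{1}$ of every positive degree. So $Q$ is positive on all perturbations with
zero spherical mean, apart from the translations.

\section{Radial stability and uniqueness}

In this section $a+b\le0$, $b<0$, and eq.~(\ref{cond}) holds. Let $R_{o}$ be
the radius of the star and $w=s\rho=-\Delta u$. A radial perturbation of zero
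mass is $\sigma=-\dv\mathbf{j}$, with $\mathbf{j}=z(r)\mathbf{x}$. Those with
$z\in C_{c}^{1}(0,R_{o})$ are dense, and we begin with them. Since $\mathbf{j}$
is a gradient, Fourier transformation gives
\begin{equation}
\langle\sigma,V\sigma\rangle=\langle\mathbf{j},s\mathbf{j}\rangle. \label{jj}
\end{equation}
Define
\[
\zeta=z'/\rho',\qquad Y(r)=\int_{r}^{R_{o}}\zeta^{2}|\rho'|\,dr .
\]
Then $z=\int_{r}^{R_{o}}\zeta|\rho'|\,dr$, and $z^{2}\le\rho Y$ by the Schwarz
inequality. The main step is to prove
\begin{equation}
\langle\mathbf{j},s\mathbf{j}\rangle\le\int r^{2}wY\,d^{3}x. \label{key}
\end{equation}

\emph{Attractive case, $d\le0$.} Consider two concentric balls of radii $r_{1}$
and $r_{2}$, two numbers $\zeta_{1}$ and $\zeta_{2}$, and
\[
I=\int_{|x|<r_{1}}\int_{|x'|<r_{2}}s(x-x')\,|v|^{2},\qquad
v=\zeta_{1}x-\zeta_{2}x'.
\]
Fix $x'=x-te$, with $e$ a unit vector. Let $B(t)$ be the integral of $|v|^{2}$
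over the region where
$\phi=\min(r_{1}^{2}-|x|^{2},r_{2}^{2}-|x'|^{2})$ is positive. A plane disk
$D$, possibly empty, divides this region into the parts $\Omega_{1}$ and
$\Omega_{2}$ where the first or the second entry is the minimum. We
differentiate in $t$, and use the divergence theorem in $\Omega_{2}$ on the
term coming from the moving boundary. This gives
\[
B'=2\zeta_{2}\int_{\Omega_{1}}v\cdot e+2\zeta_{1}\int_{\Omega_{2}}v\cdot e
-\int_{D}|v|^{2}.
\]
Now $v-\zeta_{2}te=(\zeta_{1}-\zeta_{2})x$ and
$v-\zeta_{1}te=(\zeta_{1}-\zeta_{2})x'$. Therefore
\begin{align*}
2B-tB'&=-(\zeta_{1}-\zeta_{2})\int v\cdot\nabla\phi_{+}+t\int_{D}|v|^{2}\\
&=3(\zeta_{1}-\zeta_{2})^{2}\int\phi_{+}+t\int_{D}|v|^{2}\ \ge0 .
\end{align*}
So $B/t^{2}$ is nonincreasing. By eq.~(\ref{S}), and because $S=O(t^{4})$ at
the origin,
\begin{equation}
I=\int_{0}^{\infty}S'\,\frac{B}{t^{2}}\,dt
=-\int_{0}^{\infty}S\left(\frac{B}{t^{2}}\right)'dt\ \ge0. \label{balls}
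\end{equation}
Put $\zeta_{k}=\zeta(r_{k})$ and integrate with the weight
$\frac12|\rho'(r_{1})\rho'(r_{2})|\,dr_{1}dr_{2}$. Expanding $|v|^{2}$ gives
eq.~(\ref{key}).

\emph{Repulsive core, $d>0$.} By eq.~(\ref{P}), $Pw=\rho+d\Delta\rho$.
Convexity of $F$ gives $\Delta\rho\ge-Nw$ as distributions. Hence
$w\ge\Gamma[(\kappa-dN)w]$. The operator on the right is positive and has norm
less than 1, so $w\ge0$. With $\bar\rho_{i}=s_{i}\rho$ this means
$\bar\rho_{0}\le4\bar\rho_{2}$. As $\lambda_{0}<\lambda_{2}/2$, we also have
$\lambda_{0}\bar\rho_{0}\le2\lambda_{2}\bar\rho_{2}$.

For any vector field $\mathbf{f}\in H^{1}$,
\[
\langle\mathbf{j},s_{i}\mathbf{j}\rangle\ge2\langle\mathbf{j},\mathbf{f}\rangle
-\int\left(|\mathbf{f}|^{2}+\lambda_{i}^{2}|\nabla\mathbf{f}|^{2}\right),
\]
with equality at $\mathbf{f}=s_{i}\mathbf{j}$. Put $\mathbf{j}=\rho\xi$ and
$\mathbf{f}=\bar\rho_{i}\tau$, and use
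$(1-\lambda_{i}^{2}\Delta)\bar\rho_{i}=\rho$. We get
\[
\int\rho\bar\rho_{i}|\xi|^{2}-\langle\mathbf{j},s_{i}\mathbf{j}\rangle\le
\int\left(\rho\bar\rho_{i}|\xi-\tau|^{2}
+\lambda_{i}^{2}\bar\rho_{i}^{2}|\nabla\tau|^{2}\right).
\]
For both values of $i$ choose $\tau=(s_{2}\mathbf{j})/\bar\rho_{2}$, which is
bounded together with its gradient. Then equality holds for $i=2$, and
\[
\int\rho w|\xi|^{2}-\langle\mathbf{j},s\mathbf{j}\rangle\ge
\int\rho w|\xi-\tau|^{2}+\frac13\int
\left(4\lambda_{2}^{2}\bar\rho_{2}^{2}-\lambda_{0}^{2}\bar\rho_{0}^{2}\right)
|\nabla\tau|^{2}\ \ge0.
\]
Since $\rho|\xi|^{2}=r^{2}z^{2}/\rho\le r^{2}Y$ and $w\ge0$, eq.~(\ref{key})
follows again.

\medskip
We return to $Q$. Using $\sigma=-(3z+rz')$, $\rho'=Nu'$ and
$Y'=z'^{2}/\rho'$, and integrating by parts,
\begin{align*}
\frac1{4\pi}\int\frac{\sigma^{2}}{N}\,d^{3}x&=\int_{0}^{R_{o}}
\left[\frac{r^{4}z'^{2}}{N}-3r^{3}z^{2}\left(\frac1N\right)'\right]dr,\\
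\frac1{4\pi}\int r^{2}wY\,d^{3}x&=\int_{0}^{R_{o}}
\left[\frac{r^{4}z'^{2}}{N}+2r^{3}u'Y\right]dr .
\end{align*}
Eq.~(\ref{eos}) gives $-3(1/N)'-2u'/\rho=-u'/(\rho u^{2})$. We subtract the two
lines and use eq.~(\ref{key}), $u'<0$ and $Y\ge z^{2}/\rho$. The result is
\begin{equation}
Q(\sigma)\ge\int\frac{r|u'|\,z^{2}}{\rho u^{2}}\,d^{3}x. \label{Qrad}
\end{equation}
Convergence of $\sigma$ implies pointwise convergence of $z$. So Fatou's lemma
extends eq.~(\ref{Qrad}) to every radial perturbation of zero mass. Together
with Section 4, this proves strict stability.

For a uniform dilation, $z=Y=\rho$, the same computation is an identity, valid
for either sign of $a+b$:
\begin{equation}
Q=-\int\frac{ru'\rho}{u^{2}}
+\frac12\iint s(x-x')|x-x'|^{2}\rho(x)\rho(x'). \label{homol}
\end{equation}

\emph{Uniqueness.} Let $d\le0$ or $\lambda_{0}=0$, and let $\rho^{0}$ and
$\rho^{1}$ be centred equilibria of the same mass. We divide each into
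spherical pieces of mass $dm$ and radius $1/y(m)$, $0<m<M$, and define
$\rho^{t}$ by $y^{t}=(1-t)y^{0}+ty^{1}$.

If $d\le0$, the pieces are the uniform balls obtained by slicing the graph of
$\rho$ horizontally, and $m$ is the mass below the slice. This decomposition is
taken from Ref.~\cite{DYY}, where $y^{3}$ is interpolated instead of $y$. The
slice lies at the density $\ell(m)=(3/4\pi)\int_{0}^{m}y^{3}$, and
$\int A(\rho)=\int A'(\ell)\,dm$. Here $\ell^{1/3}$ is convex in $y$, by
Minkowski's inequality.

If $\lambda_{0}=0$, the pieces are shells and $m$ is the enclosed mass. Then
$\int A(\rho)=\int(A/\rho)\,dm$, and
$\rho^{1/3}=(4\pi)^{-1/3}y^{4/3}|dy/dm|^{-1/3}$ is convex in the pair
$(y,|dy/dm|)$.

Both $A'$ and $A/\rho=\int_{0}^{1}A'(\vartheta\rho)\,d\vartheta$ are increasing,
strictly convex functions of $\rho^{1/3}$. So in both cases the internal energy
is convex in $t$. At $t=1/2$ it lies strictly below the mean of its end values,
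unless $\rho^{0}=\rho^{1}$.

Let $\Phi(r_{1},r_{2})$ be the mean of $V(x-x')$ over two concentric spheres,
and denote such means by a bar. For a smooth kernel, the radial Laplacian of
$\Phi$ in either variable is $-\bar s$. Also eq.~(\ref{jj}) gives
$\partial_{1}\partial_{2}\Phi=\overline{s\cos\psi}$, where $\psi$ is the angle
between $x$ and $x'$. When $1/r$ is linear in $t$ we have
$\ddot r=2\dot r^{2}/r$, and hence
\begin{equation}
\frac{d^{2}\Phi}{dt^{2}}=-\overline{s(x-x')\,|\dot x-\dot x'|^{2}}.
\label{shells}
\end{equation}
If $\lambda_{0}=0$, the shells never meet, and away from the origin $V$ is
smooth and $s>0$. If $d\le0$, we integrate eq.~(\ref{shells}) over two balls,
which is justified by smoothing $V$ because $s$ is integrable, and apply
eq.~(\ref{balls}). In both cases the gravitational energy is convex in $t$.

Finally let $m^{t}(y)$ be the mass of $\rho^{t}$ inside the radius $1/y$.
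Convexity of $A$, eq.~(\ref{equil}) and the inequality $V\le\frac43C$ between
quadratic forms give
\[
E(\rho^{t})-E(\rho^{0})\ge
-\tfrac12\langle\rho^{t}-\rho^{0},V(\rho^{t}-\rho^{0})\rangle
\ge-\frac1{6\pi}\int_{0}^{\infty}(m^{t}-m^{0})^{2}dy .
\]
The inverse radius of each mass element changes by $t$ times an integrable
function, so $\int|m^{t}-m^{0}|\,dy=O(t)$. Also $m^{t}\to m^{0}$ uniformly, as
$m^{0}$ is continuous. The right side is therefore $o(t)$, and convexity gives
$E(\rho^{1/2})\ge E(\rho^{0})$. Likewise $E(\rho^{1/2})\ge E(\rho^{1})$. This is
possible only if $\rho^{0}=\rho^{1}$. Collecting Sections 3 to 5:

\begin{result}
Let $0<a\le-b\le3a$. In the Newtonian limit every equilibrium satisfying
eq.~(\ref{cond}) is spherical, has decreasing density and is strictly stable.
If $-b\le8a/3$ or $-b=3a$, this applies to all equilibria. There is then
exactly one of each mass $M>0$, up to translations. It minimizes the energy and
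is nonlinearly stable.
\end{result}

For $8a/3<-b<3a$ and $\lambda_{2}\le50$ km, the condition
$k_{J}\lambda_{2}\le3$ covers central densities up to $4\times10^{12}$
g/cm$^{3}$, well beyond the onset of electron capture.

\section{Exact solutions of the fourth order equations}

We now solve eqs.~(\ref{field}) for $\epsilon>0$ and spherical symmetry,
starting from the Newtonian limit as Heilig \cite{Heilig} did in general
relativity. The ratio $b/a$ is fixed, with $0<-b<3a$. We need estimates that
remain uniform when the coefficients of the fourth derivatives tend to zero.

Let $\mathcal{B}_{n}$ be the space of functions $f$ such that
$(1+r^{2})^{n/2}f$ is bounded and uniformly H\"older continuous with exponent
$1/4$. The unknowns are radial functions $q_{0},q_{2}\in\mathcal{B}_{4}$ and the
central value $u_{c}$. They determine
\begin{equation}
U_{i}=s_{i}Cq_{i}=Cq_{i}-\lambda_{i}^{2}s_{i}q_{i},\qquad
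1+\epsilon u=(1+\epsilon u_{c})\,e^{\epsilon(U-U(0))}. \label{Uq}
\end{equation}
Eqs.~(\ref{field}) become
\begin{equation}
\mathcal{F}_{i}\equiv q_{i}-F(u)-\epsilon\mathcal{N}_{i}=0. \label{F}
\end{equation}
The metric is asymptotically flat. Its gravitational mass, defined by
$U\sim M/4\pi r$, is $M=\int(\frac43q_{2}-\frac13q_{0})$.

By Newton's theorem $Cq_{i}$ is bounded and its first and second derivatives lie
in $\mathcal{B}_{2}$. Convolution with $s_{i}$ or with $\lambda_{i}\nabla s_{i}$
is bounded on $\mathcal{B}_{n}$, uniformly for bounded $a$. Moreover
\begin{equation}
\Delta U_{i}=-s_{i}q_{i},\qquad
\lambda_{i}^{2}\Delta^{2}U_{i}=q_{i}-s_{i}q_{i},\qquad
a\,\partial_{a}s_{i}=s_{i}s_{i}-s_{i}. \label{ident}
\end{equation}
Thus $\nabla U_{i}$, $\nabla^{2}U_{i}$ and $\sqrt a\,\nabla^{3}U_{i}$ in
$\mathcal{B}_{2}$, and $\Delta U_{i}$ and $a\Delta^{2}U_{i}$ in
$\mathcal{B}_{4}$, are bounded uniformly by the norm of $q_{i}$. Here
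$\nabla^{k}$ stands for all derivatives of order $k$.

The form of $\mathcal{N}_{i}$ follows from the behaviour of $H_{t}^{t}$ and
$H_{\mu}^{\mu}$ under rotations and constant rescalings of the coordinates. Each
is a sum of two rotation invariant polynomials in the derivatives of
$\epsilon U$ and $\epsilon W$. One has total order two and the factor
$e^{-2\epsilon W}$. The other has total order four and the factor
$ae^{-4\epsilon W}$. Their linear terms can contain only $\Delta$ and
$\Delta^{2}$. So $\mathcal{N}_{i}$ is a combination of

\begin{enumerate}
\item the matter terms $\rho u$ and $p$;
\item the terms $\epsilon^{-1}(e^{-2\epsilon W}-1)\Delta U_{k}$ and
$\epsilon^{-1}(e^{-4\epsilon W}-1)\,a\Delta^{2}U_{k}$;
\item products of two first derivatives, times $e^{-2\epsilon W}$;
\item products of at least two derivatives of total order four, times
$ae^{-4\epsilon W}$ and a nonnegative power of $\epsilon$.
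\end{enumerate}

The terms of types 2 to 4 are smooth functions of $q$ and $\epsilon$ with
values in $\mathcal{B}_{4}$, with bounds uniform in $a$. Those of type 4 are
$O(\sqrt a)$.

Near a Newtonian star the matter terms vanish outside a fixed ball, because
$u(\infty)$ lies strictly below the surface value of $u$. The function $F'(u)$
is bounded in $C^{1/2}$ and depends continuously on $u\in C^{1}$ in the uniform
norm, hence also in $C^{1/4}$. So the matter terms are continuously
differentiable, and their derivatives with respect to $q$ are compact
operators.

A solution of eq.~(\ref{F}) gives a $C^{4}$ metric, and it solves all the field
equations. Indeed $H_{\nu}^{\mu}-2\epsilon T_{\nu}^{\mu}$ has zero trace and
zero $tt$ component, so it equals $\mathrm{diag}(0,\chi,-\chi/2,-\chi/2)$. Its
divergence vanishes in the sense of distributions, by the Bianchi identity and
the hydrostatic equation. This says that $\chi r^{3}e^{\epsilon(3W-U)}$ is
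constant. Since $\chi$ is bounded at the origin, $\chi=0$.

Now take a spherical, strictly stable equilibrium of Result 2, and add to
eq.~(\ref{F}) the condition that $M$ be fixed. At $\epsilon=0$ the derivative of
this system with respect to $(q,u_{c})$ is the identity plus a compact operator.
In an element of its kernel both components of $q$ equal one function $\sigma$,
with $\sigma=N(V\sigma+\mathrm{const})$ and $\int\sigma=0$. Then $Q(\sigma)=0$,
so $\sigma$ and the constant vanish. The implicit function theorem gives the
following.

\begin{result}
Let $0<a\le-b<3a$. Each Newtonian equilibrium satisfying eq.~(\ref{cond})
extends, for small $\epsilon>0$, to a regular, static, asymptotically flat
solution of the full field equations with the same mass. In particular, if
$-b\le8a/3$, there are exact white dwarfs of any prescribed mass $M$ for
$\epsilon<\epsilon_{0}(M,a,b)$.
\end{result}

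\section{Relativistic white dwarfs. The threshold for $a+b$}

Let $X=u_{c}$ be large, so that the central density is close to $X^{3}$. We
measure lengths in the unit $1/X$, the functions $u$, $U$, $W$ in the unit $X$,
and $\rho$ in the unit $X^{3}$. Masses are unchanged. The equations keep their
form, with $u_{c}=1$ and the replacements
\[
\epsilon\to\delta=\epsilon X,\qquad a\to\alpha=aX^{2},\qquad
F\to(u_{+}^{2}-\omega)_{+}^{3/2},\quad\omega=X^{-2}.
\]
The derivative $\partial_{\omega}F=-\frac32(u_{+}^{2}-\omega)_{+}^{1/2}$ has the
same regularity as $F'$. So the matter terms are also $C^{1}$ in $\omega\ge0$.
Our small parameter is
\[
\eta=\omega+\delta+\alpha=X^{-2}+\epsilon X+aX^{2}.
\]

At $\eta=0$ the solution is $q_{0}=q_{2}=q_{*}\equiv\theta_{+}^{3}$. Here
$\theta$ is the Lane-Emden function, $-\Delta\theta=\theta_{+}^{3}$ and
$\theta(0)=1$, continued outside the star as $M_{Ch}/4\pi r-\mu$ with $\mu>0$.
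Put $J_{n}=\int\theta_{+}^{n}d^{3}x$, so that $M_{Ch}=J_{3}$.

The operator $\lambda_{i}^{2}s_{i}$ in eq.~(\ref{Uq}) has norm $O(\sqrt\alpha)$
from $\mathcal{B}_{4}$ to $C^{1}$. With the uniform bounds of Section 6, it
follows that $\partial_{q}\mathcal{F}$ tends in norm, as $q\to q_{*}$ and
$\eta\to0$, to the operator
\[
(\mathcal{L}\dot q)_{i}=\dot q_{i}-3\theta_{+}^{2}\,v,\qquad
v=\dot U-\dot U(0),\quad\dot U=C\left(\tfrac43\dot q_{2}-\tfrac13\dot q_{0}\right).
\]
This is the identity plus a compact operator. On its kernel
$-\Delta v=3\theta_{+}^{2}v$ and $v(0)=0$, so $v=0$ and $\dot q=0$. Hence
$\mathcal{L}$ is invertible.

Suppose $q-q_{*}=O(\eta)$. Since $q_{*}$ is $C^{2}$ with compact support, both
$U_{i}-Cq_{i}$ and
$\alpha\partial_{\alpha}U_{i}=-\lambda_{i}^{2}s_{i}s_{i}q_{i}$ equal
$-\lambda_{i}^{2}q_{*}+o(\eta)$ in $C^{1}$. For the same reason
$q_{i}-s_{i}q_{i}\to0$ in $\mathcal{B}_{4}$. By eq.~(\ref{ident}) and the list
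in Section 6, $\mathcal{N}_{i}$ then tends to its value in general relativity
at $q_{*}$, and $X\partial_{X}\mathcal{N}_{i}\to0$. Here
$X\partial_{X}=-2\omega\partial_{\omega}+\delta\partial_{\delta}
+2\alpha\partial_{\alpha}$ is taken at fixed $q$. So there are fixed elements
$g_{1},g_{2},g_{3}$ such that
\begin{align}
\mathcal{F}&=\mathcal{L}(q-q_{*})-\omega g_{1}-\delta g_{2}-\alpha g_{3}
+o(\eta),\nonumber\\
X\partial_{X}\mathcal{F}&=2\omega g_{1}-\delta g_{2}-2\alpha g_{3}+o(\eta).
\label{expand}
\end{align}

For small $\eta$ the map $q\mapsto q-\mathcal{L}^{-1}\mathcal{F}$ is a
contraction of a small ball about $q_{*}$, and it moves $q_{*}$ by $O(\eta)$.
Its fixed point is an exact solution, is $C^{1}$ in $X$, and satisfies
\[
q=q_{*}+\mathcal{L}^{-1}(\omega g_{1}+\delta g_{2}+\alpha g_{3})+o(\eta).
\]
The second eq.~(\ref{expand}) shows that $X\partial_{X}$ may be applied to this
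expansion, with a remainder that is still $o(\eta)$. The same holds for $M$,
which is a bounded linear function of $q$.

Each of the three coefficients of $M$ can be computed with the other two
parameters equal to zero. In each case the first order change of $U$ equals, up
to a constant, a function $v$ with
\[
-\Delta v=3\theta_{+}^{2}v+f,
\]
where $f$ vanishes outside the star. The function $Z=\theta+r\theta'$ solves the
homogeneous equation and equals $-\mu$ outside. Green's formula gives the change
of mass, and an integration by parts gives the integrals that we need:
\begin{equation}
-\int\Delta v=-\frac1\mu\int fZ,\qquad
\int\theta_{+}^{n}Z=\frac{n-2}{n+1}J_{n+1}. \label{green}
\end{equation}
The choice $v=\theta$, $f=-2\theta_{+}^{3}$ shows that $\mu J_{3}=J_{4}/2$. So
the relative change of mass is $-(2/J_{4})\int fZ$.

For the equation of state, the coefficient of $\omega$ is
$f=-\frac32\theta_{+}$, and $\int fZ=\frac34J_{2}$.

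For the quadratic terms, eq.~(\ref{Uq}) adds $2(a+b)X^{2}\theta_{+}^{3}$ to
$U$. The coefficient of $(a+b)X^{2}$ is then $f=-2\Delta\theta_{+}^{3}$, and
$\int fZ=6\int\theta_{+}^{5}Z=3J_{6}$.

For general relativity, the equation for $R_{t}^{t}$ in the metric
(\ref{metric}) is
\[
-\Delta U=e^{2\delta W}\left[\rho+\delta(\rho u+2p)\right]
+\delta\,\nabla U\cdot\nabla(W-U).
\]
At zeroth order $W=U=\theta+\mu$ and $\rho u+2p=\frac32\theta_{+}^{4}$. Writing
$1+\delta u=e^{\delta\tilde u}$, where $\tilde u-U$ is constant, we have
$\rho=\tilde u_{+}^{3}+\frac32\delta\theta_{+}^{4}$ to first order. The
coefficient of $\delta$ is therefore $f=5\theta_{+}^{4}+2\mu\theta_{+}^{3}$,
and $\int fZ=2J_{5}+\frac12\mu J_{4}$. This completes the mass formula.

\begin{result}
Fix $b/a$, with $0<-b<3a$. Whenever $\eta=X^{-2}+\epsilon X+aX^{2}$ is small
enough, the full field equations have a regular, static, asymptotically flat
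white dwarf with central Fermi energy $Xm_{e}c^{2}$. It is $C^{1}$ in $X$, and
its mass is
\begin{equation}
\frac{M}{M_{Ch}}=1-\frac{c_{1}}{X^{2}}-c_{2}\,\epsilon X-c_{3}(a+b)X^{2}
+\mathcal{R}, \label{mass}
\end{equation}
\[
c_{1}=\frac{3J_{2}}{2J_{4}},\qquad
c_{2}=\frac{4J_{5}}{J_{4}}+\frac{J_{4}}{2J_{3}},\qquad
c_{3}=\frac{6J_{6}}{J_{4}},
\]
where $|\mathcal{R}|+|X\partial_{X}\mathcal{R}|=o(\eta)$ uniformly as
$\eta\to0$.
\end{result}

Without the term in $a+b$, eq.~(\ref{mass}) has a maximum at
$X^{3}\simeq2c_{1}/(c_{2}\epsilon)$. This is the known onset of instability in
general relativity \cite{Tooper,Shapiro}. To see when it survives, put
\[
(a,b)=\epsilon^{4/3}(\bar a,\bar b),\qquad\nu=-(\bar a+\bar b),\qquad
X=\epsilon^{-1/3}y .
\]
Then $\eta=\epsilon^{2/3}(y^{-2}+y+\bar ay^{2})$ and
\begin{equation}
\frac{X}{M_{Ch}}\frac{dM}{dX}=\epsilon^{2/3}
\left[2c_{1}y^{-2}-c_{2}y+2c_{3}\nu y^{2}\right]+o(\eta). \label{slope}
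\end{equation}
The function $c_{2}/y-2c_{1}/y^{4}$ is largest at $y^{3}=8c_{1}/c_{2}$. Hence
the bracket is positive for all $y$ exactly when $\nu$ exceeds
\begin{equation}
\nu_{*}=\frac{3\,c_{2}^{4/3}}{16\,c_{3}\,c_{1}^{1/3}}. \label{nu}
\end{equation}

If $\nu>\nu_{*}$, the first term of eq.~(\ref{slope}) is at least a fixed
multiple of $\eta$. It dominates the remainder on an interval $\eta\le\eta_{1}$,
with $\eta_{1}$ independent of $\epsilon$. At the upper end of that interval
$aX^{2}\to\eta_{1}$ as $\epsilon\to0$, so the term in $a+b$ dominates
eq.~(\ref{mass}).

If $\nu<\nu_{*}$, the bracket is positive for small $y$ and negative at
$y^{3}=8c_{1}/c_{2}$. It is positive again for large $y$ if $\nu>0$. At each of
its zeros the leading correction in eq.~(\ref{mass}) is
$-\epsilon^{2/3}(2c_{1}y^{-2}+c_{2}y/2)<0$. We conclude:

\begin{result}
Fix $\bar a$ and $\bar b$, with $0<-\bar b<3\bar a$, and let $\epsilon$ be
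small.

If $-(a+b)>\nu_{*}\epsilon^{4/3}$, the mass of the exact solutions increases
strictly with the central density throughout the range $\eta\le\eta_{1}$. It
passes $M_{Ch}$ by a fraction bounded below independently of $\epsilon$.

If $-(a+b)<\nu_{*}\epsilon^{4/3}$, the mass has a local maximum below $M_{Ch}$,
at $X$ of order $\epsilon^{-1/3}$. When also $a+b<0$, this maximum is followed
by a minimum and then by masses above $M_{Ch}$.
\end{result}

The tabulated constants of the index 3 polytrope \cite{Shapiro} give
$c_{1}\simeq5.49$, $c_{2}\simeq2.96$ and $\mu\simeq0.293$, whence
$J_{5}/J_{4}\simeq0.667$. From $J_{5}^{2}/J_{4}\le J_{6}\le J_{5}$ we get
$0.11<\nu_{*}<0.17$. With two nucleons per electron, the threshold value of
$\sqrt{-(a+b)}$ is therefore
\[
\sqrt{\nu_{*}}\;\epsilon^{2/3}L_{0},\qquad\text{between 5 and 7 km.}
\]

Result 4 also shows that the condition $a\le-b$ in Result 2 is sharp. Take
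$\epsilon=0$ and $0<-b<a$, and let $a\to0$ at fixed $b/a$. By eq.~(\ref{mass})
the mass has a maximum near $(a+b)X^{4}=J_{2}/(4J_{6})$, so different
equilibria have the same mass. In the scaled variables the first term of
eq.~(\ref{homol}) acquires the factor $\omega$. With eq.~(\ref{moments}) we
find, for a uniform dilation,
\[
Q=\tfrac32J_{2}X^{-2}-6J_{6}(a+b)X^{2}+o(\eta).
\]
This is negative for any fixed larger value of $(a+b)X^{4}$. Thus, for every
ratio with $0<-b<a$, both uniqueness and stability fail when $a$ is small.

\section{Conclusions}

Three different conditions govern the effect of the quadratic terms on white
dwarfs. In the Newtonian limit, stars of least energy exist for every mass
exactly when $b<0$. In the same limit, and among the attractive couplings with
$b<0$, all equilibria are stable at every coupling strength exactly when
$a+b\le0$. They are also all stable in Einstein-Weyl gravity, in spite of its
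short range repulsion. In the full theory, the relativistic maximum of the mass
is removed if $-(a+b)$ lies above $\nu_{*}\epsilon^{4/3}L_{0}^{2}$, and it
remains if $-(a+b)$ lies below.

The threshold requires a range $\lambda_{2}$ of several kilometers. By
eq.~(\ref{V}), two masses at a distance $r$ then attract with at most
$\frac23r^{2}/\lambda_{2}^{2}$ times the Newtonian force. This is incompatible
with laboratory measurements (see Ref.~\cite{Giacchini} for the experimental
limits). If eq.~(\ref{action}) holds with constant coefficients down to
laboratory scales, the couplings lie far below the threshold.

Some questions are not settled here. For $8a/3<-b<3a$ we have not proved
uniqueness, nor strict stability of stars that violate eq.~(\ref{cond}).
Results 3 to 5 are asymptotic, with no explicit error bound at the physical
value of $\epsilon$. They concern static solutions, and say nothing about time
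dependent modes of the spin two ghost. Finally, the equation of state ignores
Coulomb corrections and electron capture.

\end{document}
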